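\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\Q{\mathcal Q}
\def\F{\mathcal F}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Multi-layer steady states without symmetry]{Multi-layer steady states of the Keller--Segel system without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta v+\beta v=\lambda e^v,\quad v>0\quad\text{in }\Omega,\qquad \partial_\nu v=0\quad\text{on }\partial\Omega,
\]
as $\lambda\to0$, in a smooth bounded domain of $\R^N$, $N\ge2$, with no symmetry. We show that every closed hypersurface which is a nondegenerate critical point of a capacity carries the layers of a family of solutions, for $\lambda$ outside a very small resonant set. In every domain with strictly mean convex boundary, and for most large $\beta$, we construct such hypersurfaces with any number of components. If the boundary is strictly convex then, for most large $\beta$, a nonconstant solution exists for \emph{every} small $\lambda$, in every dimension. The same results hold for the Lin--Ni--Takagi equation as the exponent tends to infinity.
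\end{abstract}

\maketitle

\section{Introduction}

Cells that produce a chemical signal and move up its gradient tend to aggregate. The model proposed for this phenomenon by Keller and Segel \cite{KS} can be written as
\[
\rho_t=\Delta\rho-\nabla\cdot(\rho\nabla\Theta(v)),\qquad v_t=\Delta v-\beta v+\rho,
\]
with Neumann conditions, in a smooth bounded domain $\Omega\subset\R^N$, $N\geq2$. Here $\rho$ is the density of cells, $v$ is the signal and $\beta>0$ is its rate of degradation. At equilibrium $\rho$ is a multiple of $e^{\Theta(v)}$. The choice $\Theta(v)=v$ leads to the Keller--Segel equation
\begin{equation}\label{ks}
-\Delta v+\beta v=\lambda e^v,\quad v>0\ \text{ in }\Omega,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega,
\end{equation}
and the choice $\Theta(v)=p\log v$ to the Lin--Ni--Takagi equation \cite{LNT}
\begin{equation}\label{lnt}
-\Delta v+\beta v=v^p,\quad v>0\ \text{ in }\Omega,\qquad \partial_\nu v=0\ \text{ on }\partial\Omega .
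\end{equation}
By scaling, large $\beta$ corresponds to slow diffusion of the signal, or to a large domain.

In the plane, solutions of \eqref{ks} with bounded mass concentrate at points as $\lambda\to0$, see \cite{SS,dPW}. For $N\ge3$ equation \eqref{ks} is supercritical, as is \eqref{lnt} for large $p$, and most existence results rely on symmetry. Agudelo and Pistoia \cite{AP} found solutions concentrating on orbits of a symmetry group, and Pistoia and Vaira \cite{PV} found radial solutions with a layer on the boundary of a ball. Bonheure, Casteras and Noris \cite{BCN} constructed radial solutions of \eqref{ks} with any number of interior layers, following the work of Bonheure, Grossi, Noris and Terracini \cite{BGNT} on \eqref{lnt}. As $\lambda\to0$ these layers stay apart, and their radii solve an optimal partition problem. See also \cite{BCR}.

Without symmetry, a layer has unbounded Morse index, and the linearized operator becomes singular infinitely often. Malchiodi and Montenegro \cite{MM} overcame this resonance for boundary layers of \eqref{lnt}, with $p$ fixed, along a sequence $\beta\to\infty$. For \eqref{ks}, del Pino, Pistoia and Vaira \cite{dPPV} obtained a boundary layer in planar domains along a sequence $\lambda\to0$. The closest result on interior layers concerns the Liouville equation with Dirichlet conditions in doubly connected planar domains, and is due to Kowalczyk, Pistoia and Vaira \cite{KPV}. The free boundary problems that should govern other equations, including \eqref{ks}, were derived formally in \cite{KPRV}.

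We address two questions. Do the multi-layer solutions of \cite{BCN} exist without symmetry, in any dimension? Can one find nonconstant solutions for all small $\lambda$, in spite of resonance?

We treat both equations at once. In \eqref{ks} put $\lambda=\eps^{-2}e^{-1/\eps}$ and $u=\eps v$. In \eqref{lnt} put $p=1/\eps$ and $u=p^{-1/(p-1)}v$. Both problems become
\begin{equation}\label{main}
-\Delta u+\beta u=f_\eps(u):=\eps^{-1}e^{\phi(u)/\eps},\quad u>0\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
with $\phi(u)=u-1$ and $\phi(u)=\log u$, respectively.

An \emph{interface} is a nonempty set $\Gamma=\Gamma^i\cup\Gamma^b$, where $\Gamma^i\subset\Omega$ is a smooth closed hypersurface, possibly disconnected, and $\Gamma^b$ is a union of components of $\partial\Omega$. Either part may be empty. Its \emph{potential} $u_\Gamma$ solves
\[
-\Delta u_\Gamma+\beta u_\Gamma=0\ \text{ in }\Omega\setminus\Gamma,\qquad u_\Gamma=1\ \text{ on }\Gamma,\qquad\partial_\nu u_\Gamma=0\ \text{ on }\partial\Omega\setminus\Gamma .
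\]
By the maximum principle, $0<u_\Gamma<1$ outside $\Gamma$ and the one-sided values of $|\nabla u_\Gamma|$ on $\Gamma$ are positive. We call $\Gamma$ \emph{balanced} if the two values agree on $\Gamma^i$, and we then write $h=|\nabla u_\Gamma|$ on $\Gamma$. Equivalently, $\Gamma^i$ is a critical point of the capacity $\int_\Omega|\nabla u_\Gamma|^2+\beta u_\Gamma^2$. For concentric spheres this is the optimal partition problem of \cite{BCN}. A balanced interface is \emph{nondegenerate} if the form
\begin{equation}\label{Q}
\Q(\theta,\xi)=\int_\Omega(\nabla\theta\cdot\nabla\xi+\beta\theta\xi)-\int_{\Gamma^i}\frac{2\beta}{h}\,\theta\xi
\end{equation}
has trivial kernel in $\{\theta\in H^1(\Omega):\theta=0\text{ on }\Gamma^b\}$. Any component of $\partial\Omega$ is a balanced nondegenerate interface.

Finally, a set $S\subset(0,\infty)$ is \emph{thin} if $|S\cap(T,\infty)|=O(T^{-m})$ as $T\to\infty$, for every $m$. In particular a thin set has finite measure. Since $|\log\lambda|=1/\eps+2\log\eps$, a set of parameters is thin in the variable $1/\eps$ exactly when it is thin in the variable $|\log\lambda|$.

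\begin{theorem}\label{T1}
Let $\Gamma$ be balanced and nondegenerate. There exist $C_\Gamma>0$ and a thin set $S$ such that, for $1/\eps\notin S$, problem \eqref{main} has a solution $u$ with
\begin{equation}\label{close}
\|u-u_\Gamma\|_{L^\infty(\Omega)}\le C_\Gamma\,\eps .
\end{equation}
As $\eps\to0$, $f_\eps(u)$ converges weakly to the measure on $\Gamma$ with density $2h$ on $\Gamma^i$ and $h$ on $\Gamma^b$.
\end{theorem}

For \eqref{ks} this says that $v/|\log\lambda|\to u_\Gamma$ uniformly, and that the cell density $\lambda e^v$ has mass of order $|\log\lambda|$ and concentrates on $\Gamma$. To use the theorem one must solve a nonlinear free boundary problem, which we do next. Curvatures are taken to be positive when $\Omega$ is a ball.

\begin{theorem}\label{T2}
Suppose that a component $\Sigma$ of $\partial\Omega$ has positive mean curvature, and let $k\ge1$. There is a thin set $S_k$ such that, for every $\beta\notin S_k$, there exists a balanced nondegenerate interface $\Gamma_k\subset\Omega$ with exactly $k$ components. The $i$-th component is a normal graph over $\Sigma$, at distance
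\[
\beta^{-1/2}\big((i-\tfrac12)\log\sqrt\beta+O(1)\big).
\]
Consequently, for such $\beta$, problems \eqref{ks} and \eqref{lnt} have solutions with $k$ interior layers converging to $\Gamma_k$, for all values of $|\log\lambda|$, respectively $p$, outside a thin set.
\end{theorem}

Our last result has no gap condition on $\lambda$ or $p$.

\begin{theorem}\label{T3}
Suppose in addition that the principal curvatures of $\Sigma$ are positive. Then the thin set $S_k$ can be chosen so that the following holds for each $\beta\notin S_k$. For \emph{every} sufficiently small $\eps$, problem \eqref{main} has a solution satisfying \eqref{close} with $\Gamma=\Gamma_k$ or with $\Gamma=\Sigma$. In particular \eqref{ks} has a nonconstant solution for every small $\lambda$, and \eqref{lnt} has one for every large $p$.
\end{theorem}

\begin{remark}
The balance condition is necessary. Suppose that solutions $u$ of \eqref{main} converge uniformly to $u_\Gamma$. As $\int f_\eps(u)=\beta\int u$ is bounded, the convergence holds in $H^1$. The primitive of $f_\eps$, evaluated at $u$, is $O(\eps f_\eps(u))$ and tends to zero in $L^1$. Passing to the limit in the stress-energy identity, we find that $\nabla u_\Gamma\otimes\nabla u_\Gamma-\frac12(|\nabla u_\Gamma|^2+\beta u_\Gamma^2)\,\mathrm{Id}$ is divergence free in $\Omega$. This is the balance condition.
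\end{remark}

\begin{remark}
We do not treat interfaces that are singular or that meet $\partial\Omega$ transversally. Whether Theorem \ref{T3} holds for every domain and every $\beta$ is left open.
\end{remark}

The general scheme of the proofs comes from \cite{MM,MaM}: one builds very accurate approximate solutions, shows that the small eigenvalues move monotonically with the parameter, and counts them by Weyl's law. The geometry in Theorem \ref{T2} has precedents in the radial clusters of \cite{MNW}, in the boundary interface for the Allen--Cahn equation in mean convex domains \cite{MW}, and in the Toda systems of \cite{dPKWY}.

Two further ideas are needed. First, the operator linearized at an interior layer has, besides its resonant modes, modes of translation that do not decay away from the layer. We exclude these from the small eigenfunctions by duality, using explicit approximate solutions of the linearized equation. Second, we regard resonances as curves in the $(\eps,\beta)$-plane. Convexity makes the curves of $\Sigma$ cross those of $\Gamma_k$ transversally, so double resonances can be removed by the Borel--Cantelli lemma. A similar elimination is familiar from Anderson localization.

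In Section \ref{S2} we construct approximate solutions. In Section \ref{S3} we describe the small eigenvalues and prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}. Two elementary lemmas are placed in the Appendix. We use without further comment the $L^2$ and Schauder theory of Dirichlet, Neumann and transmission problems \cite{LU}.

\section{Approximate solutions}\label{S2}

In Sections \ref{S2} and \ref{S3}, $\Gamma$ is balanced and nondegenerate, $u_0=u_\Gamma$ and $\kappa=h/2$. Each component of $\Gamma^i$ separates $\R^N$, so there is a locally constant function $\varsigma:\Omega\setminus\Gamma\to\{\pm1\}$ that changes sign across $\Gamma^i$.

In a collar $\{|r|<2r_0\}$ of $\Gamma$ we use Fermi coordinates $(y,r)$, with $y\in\Gamma$. Near $\Gamma^i$, $r$ is the distance with the sign of $\varsigma$, and the superscripts $\pm$ refer to the sides $\pm r>0$. Near $\Gamma^b$, $r\ge0$ is the distance, and objects with superscript $-$ are to be ignored. We have
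\[
dx=J\,dy\,dr,\qquad \Delta=\partial_r^2+(\Delta r)\partial_r+\Delta_r,
\]
where $\Delta_r$ is the Laplacian of the level sets of $r$. We fix a cut-off $\chi(r)$, supported in the collar and equal to $1$ for $|r|\le r_0$. The equation for $u_0$ gives
\begin{equation}\label{u0}
\partial_ru_0^\pm=\mp h\ \text{ on }\Gamma,\qquad \partial_r^2u_0^++\partial_r^2u_0^-=2\beta\ \text{ on }\Gamma^i .
\end{equation}
A function is \emph{piecewise smooth} if it is smooth up to $\partial\Omega$ and up to $\Gamma$ from each side.

\subsection{The linearized limit problem}

\begin{lemma}\label{lin}
Let $F\in C_c^\infty(\Omega\setminus\Gamma)$, $\gamma_0\in C^\infty(\Gamma)$ and $\gamma_1\in C^\infty(\Gamma^i)$. There is a unique piecewise smooth solution of $-\Delta\psi+\beta\psi=F$ in $\Omega\setminus\Gamma$ such that $\partial_\nu\psi=0$ on $\partial\Omega\setminus\Gamma$, $\psi=\gamma_0$ on $\Gamma^b$, and
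\begin{equation}\label{trans}
\psi^++\psi^-=\gamma_0,\qquad \partial_r\psi^++\partial_r\psi^-+\frac{2\beta}h\psi^+=\gamma_1\qquad\text{on }\Gamma^i .
\end{equation}
\end{lemma}

\begin{proof}
Subtracting a piecewise smooth function, we reduce to $\gamma_0=\gamma_1=0$ with a piecewise smooth $F$. For $\theta=\varsigma\psi$ the problem then reads $\Q(\theta,\xi)=\int\varsigma F\xi$ for all $\xi$. The conclusion follows from nondegeneracy, the Fredholm alternative and regularity.
\end{proof}

\subsection{Formal expansion}
Near $\Gamma$ write $u=1+\eps U(y,s)$, where $s=r/\eps-\tau(y)$. The equation in \eqref{main} becomes
\begin{equation}\label{inner}
\partial_s^2U+\eps(\Delta r)\partial_sU+\eps^2\widetilde\Delta_rU-\eps\beta(1+\eps U)+g(\eps,U)=0 .
\end{equation}
The coefficients are evaluated at $r=\eps(s+\tau)$, and $\widetilde\Delta_r$ is $\Delta_r$ with $\partial_y$ replaced by $\partial_y-(\partial_y\tau)\partial_s$. The function $g(\eps,U)=e^{\phi(1+\eps U)/\eps}$ is $e^U$ times a power series in $\eps$ whose coefficients are polynomials in $U$, the first being $1$.

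Fix $0<c<\min h$. Let $\mathcal S$ be the algebra of smooth functions $V(y,s)$ for which there are polynomials $V^\pm$ in $s$, with coefficients smooth in $y$, such that $V-V^\pm$ and all its derivatives are $O(e^{-c|s|})$ as $s\to\pm\infty$. It is stable under differentiation and under $\int_0^s$. The function
\[
U_0=\log\big(2\kappa^2\sech^2\kappa s\big)
\]
belongs to $\mathcal S$, solves $\partial_s^2U_0+e^{U_0}=0$, and has $U_0^\pm=\log(2h^2)\mp hs$.

\begin{lemma}\label{formal}
There exist
\begin{itemize}
\item functions $\tau_j\in C^\infty(\Gamma)$, $j\ge0$, vanishing on $\Gamma^b$;
\item functions $U_j\in\mathcal S$, $j\ge1$, with $\partial_sU_j(y,0)=0$;
\item piecewise smooth solutions $u_j$, $j\ge1$, of $\Delta u_j=\beta u_j$ in $\Omega\setminus\Gamma$, with $\partial_\nu u_j=0$ on $\partial\Omega\setminus\Gamma$,
\end{itemize}
such that $U=\sum\eps^jU_j$ and $\tau=\sum\eps^j\tau_j$ formally solve \eqref{inner}, and
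\begin{equation}\label{match}
1+\eps\sum_{j\ge0}\eps^jU_j^\pm(y,s)=\sum_{j\ge0}\eps^ju_j^\pm\big(y,\eps(s+\tau)\big)
\end{equation}
as formal series in $\eps$. In particular $U_j^\pm$ has degree at most $j+1$.
\end{lemma}

\begin{proof}
For $j\ge1$ the coefficient of $\eps^j$ in \eqref{inner} reads
\[
\partial_s^2U_j+e^{U_0}U_j=G_j,
\]
where $G_j\in\mathcal S$ is determined by $U_0,\dots,U_{j-1}$ and $\tau_0,\dots,\tau_{j-2}$. The homogeneous equation has the solutions $\tanh\kappa s$ and $1-\kappa s\tanh\kappa s$. By variation of constants, the solution with Cauchy data $(a_j(y),0)$ at $s=0$ belongs to $\mathcal S$. The slope $\partial_sU_j^\pm(y,0)$ equals $\mp\kappa a_j$ plus a term depending only on $G_j$.

Write the right side of \eqref{match} as $1+\eps\sum\eps^j\Pi_j^\pm$. Both $\sum\eps^jU_j^\pm$ and $\sum\eps^j\Pi_j^\pm$ solve \eqref{inner} with the term $g$ deleted. That equation determines the second $s$-derivative of each coefficient from the preceding coefficients. It therefore suffices to match values and slopes at $s=0$. The slopes of order $0$ agree by \eqref{u0}.

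At step $j\ge1$ we match the values of order $j-1$ and the slopes of order $j$. This amounts to
\[
u_j^\pm\mp h\tau_{j-1}=\cdots,\qquad \partial_ru_j^\pm+\tau_{j-1}\partial_r^2u_0^\pm\pm\kappa a_j=\cdots\qquad\text{on }\Gamma,
\]
where the dots stand for smooth functions fixed at earlier steps. On $\Gamma^i$ we add the two equations of each pair, and express $\tau_{j-1}$ through $u_j^+$. By \eqref{u0} we obtain conditions of the form \eqref{trans} for $u_j$. On $\Gamma^b$ the first equation prescribes $u_j$. Lemma \ref{lin} gives $u_j$, and the remaining equations give $\tau_{j-1}$ and $a_j$.
\end{proof}

\subsection{Gluing}
From now on $c$ and $C$ denote positive constants that may change from line to line.

\begin{proposition}\label{approx}
Let $m\ge1$. For small $\eps$ there are smooth functions $u_\eps$ and $P_\eps$ on $\overline\Omega$ with the following properties.
\begin{itemize}
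\item[(i)] $\partial_\nu u_\eps=0$ and $\|u_\eps-u_0\|_\infty\le C_0\eps$, with $C_0$ independent of $m$. The error $R_\eps=-\Delta u_\eps+\beta u_\eps-f_\eps(u_\eps)$ satisfies
\[
\|R_\eps\|_{C^1}+\|P_\eps-f_\eps'(u_\eps)\|_\infty\le\eps^m .
\]
\item[(ii)] $u_\eps\to u_0$ in $C^3_{loc}(\overline\Omega\setminus\Gamma)$. In the collar, $\partial_y^\alpha u_\eps$ and $\partial_y^\alpha\partial_ru_\eps$ for $|\alpha|\le2$, and $\partial_r^2u_\eps+\eps P_\eps$, are bounded uniformly in $\eps$.
\item[(iii)] $P_\eps$ is supported in $\{|r|\le2\eps^{3/4}\}$, and $P_\eps=\eps^{-2}q(\eps,y,r/\eps)$. The function $q(\eps,y,t)$ is smooth up to $\eps=0$, it is $O(e^{-c|t|})$ together with its derivatives, and
\[
q_0(y,t):=q(0,y,t)=2\kappa^2\sech^2\big(\kappa(t-\tau_0)\big).
\]
\end{itemize}
If $\Gamma$ depends smoothly on $\beta$ in a compact interval, then so does $q$, and all estimates are uniform.
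\end{proposition}

\begin{proof}
Truncate the series of Lemma \ref{formal} at a large order $K$, and set
\[
u_{in}=1+\eps\sum_{j\le K}\eps^jU_j\Big(y,\frac r\eps-\sum_{i\le K}\eps^i\tau_i\Big),\qquad u_{out}=\sum_{j\le K}\eps^ju_j .
\]
Let $\varrho=\eps^{3/4}$, and let $\eta$ be a cut-off equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Define
\[
u_\eps=\eta(r/\varrho)u_{in}+(1-\eta(r/\varrho))u_{out},\qquad P_\eps=\eta(r/\varrho)f_\eps'(u_{in}).
\]
The Neumann condition holds by construction.

In $\{|r|\le2\varrho\}$ we have $\eps(1+s^2)\le C\eps^{1/2}$ and $|\partial_y^\alpha\partial_s^iU_j|\le C(1+|s|)^{\max(j+1-i,0)}$. Hence
\[
u_{in}=1+\eps U_0+O(\eps^{3/2}),\qquad u_0=1-h|r|+O(\eps^{3/2})
\]
there, which gives the bound on $u_\eps-u_0$. For the same reason, $g$ and $\partial_Ug$, evaluated on the truncated series, equal $e^{U_0}$ times functions whose derivatives in $(\eps,y,s)$ grow at most polynomially in $s$. This proves (iii), because the cut-off varies only where $|t|\ge\eps^{-1/4}$.

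By Taylor's formula in $\eps$, the left side of \eqref{inner} is $O(\varrho^{K+1})$ for the truncated series. By \eqref{match}, $u_{in}-u_{out}=O(\varrho^{K+1})$ in $\{\varrho\le|r|\le2\varrho\}$. In both estimates each derivative in $x$ costs at most a factor $\eps^{-1}$. Outside $\{|r|<\varrho\}$ we have $u_\eps\le1-c\varrho$, so $f_\eps(u_\eps)$ and $f'_\eps(u_\eps)$ are smaller than any power of $\eps$. Thus (i) holds if $K$ is large.

The bounds on $U_j$ give all of (ii) except the last statement. For that one, the equation gives $\partial_r^2u_\eps=-f_\eps(u_\eps)+O(1)$. Moreover $f_\eps-\eps f_\eps'=(1-\phi')f_\eps$ is bounded at $u_\eps$, since $|u_\eps-1|\le C(\eps+|r|)$ and $f_\eps(u_\eps)\le C\eps^{-1}e^{-c|r|/\eps}$. Every step of the construction depends smoothly on $\beta$ if $\Gamma$ does.
\end{proof}

\section{Small eigenvalues of the linearized operator}\label{S3}

Fix $m$, and let $L_\eps=-\Delta+\beta-P_\eps$ with Neumann conditions.

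\subsection{Test functions}

\begin{lemma}\label{test}
For every $F\in C_c^\infty(\Omega\setminus\Gamma)$ there are uniformly bounded functions $\Phi_\eps\in W^{2,\infty}(\Omega)$ such that $\partial_\nu\Phi_\eps=0$ and $L_\eps\Phi_\eps\to F$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $\psi$ be given by Lemma \ref{lin} with $\gamma_0=\gamma_1=0$. We choose $\zeta=\zeta_0(y)+r\zeta_1(y)$ so that $\xi=\psi-\chi\zeta\,\partial_ru_0$ and $\partial_r\xi$ vanish on both sides of $\Gamma$. This requires
\[
\psi^\pm=\mp h\zeta_0,\qquad\partial_r\psi^\pm=\mp h\zeta_1+\zeta_0\partial_r^2u_0^\pm .
\]
On $\Gamma^i$ these four equations are compatible by \eqref{u0} and \eqref{trans}. On $\Gamma^b$ they give $\zeta_0=0$. Thus $\xi\in C^{1,1}$ and $|\xi|\le Cr^2$ in the collar. Set
\[
\Phi_\eps=\xi+\chi\,(\zeta\,\partial_ru_\eps+2\eps\zeta_1).
\]
This function is uniformly bounded and satisfies the Neumann condition.

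Since $r^2P_\eps$ is bounded, so is $L_\eps\xi$. Differentiate the equation for $u_\eps$ with respect to $r$. The commutator $[\partial_r,\Delta]$ contains only $\partial_r$ and tangential derivatives of order at most two, so $L_\eps\partial_ru_\eps=O(1)$ by Proposition \ref{approx}. By the same proposition,
\[
L_\eps\Phi_\eps=-2\chi\zeta_1\big(\partial_r^2u_\eps+\eps P_\eps\big)+O(1)=O(1).
\]
Away from $\Gamma$ we have $\Phi_\eps\to\psi$ in $C^2$, and $P_\eps=0$ for small $\eps$. Hence $L_\eps\Phi_\eps\to F$ pointwise there, and dominated convergence applies.
\end{proof}

\subsection{Shape of the eigenfunctions}
Put $\omega=\kappa/\eps$. For $y\in\Gamma$ consider the form
\[
\mathfrak q(z)=\int\Big(z_r^2-2\omega^2\sech^2\big(\omega(r-\eps\tau_0)\big)z^2\Big)dr ,
\]
on $\R$ if $y\in\Gamma^i$ and on $(0,\infty)$ if $y\in\Gamma^b$. Its lowest eigenvalue is $-\omega^2$. The normalized ground state $Z(y,r)$ is a multiple of $\sech(\omega(r-\eps\tau_0))$, and
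\begin{equation}\label{Z}
|Z|+|\nabla_yZ|\le C\eps^{-1/2}e^{-c|r|/\eps}.
\end{equation}
Given a function $\varphi$ on $\Omega$, we write
\[
z=\chi J^{1/2}\varphi=b(y)Z+z^\perp,\qquad\int Zz^\perp dr=0,\qquad B=\int_\Gamma\omega^2b^2dy .
\]
Double integrals are taken with respect to $dy\,dr$, and $\nabla_T$ is the gradient along the level sets of $r$.

\begin{proposition}\label{shape}
Let $L_\eps\varphi=\sigma\varphi$ with $\varphi\ne0$. The following hold uniformly as $(\eps,\sigma)\to(0,0)$.
\begin{itemize}
\item[(i)] $\|\varphi\|_2^2=o(B)$.
\item[(ii)] If $|W|\le C\eps^{-2}e^{-c|r|/\eps}$, then $\iint Wz^2=\iint Wb^2Z^2+o(B)$.
\item[(iii)] $\int\chi^2|\nabla_T\varphi|^2=(1+o(1))B$ and $\int\chi^2\varphi_r^2\le(1+o(1))B$.
\end{itemize}
They are also uniform in $\beta$, in the situation described at the end of Proposition \ref{approx}.
\end{proposition}

\begin{proof}
It suffices to consider a sequence with $\eps\to0$ and $\sigma\to0$, and with $\beta$ convergent if it varies. Let $[z]^2=\int_\Gamma\sup_rz^2\,dy$. We normalize $\varphi$ by
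\begin{equation}\label{norm}
\eps^{-1}\|b\|_2^2+\|\varphi\|_2^2+[z^\perp]^2=1 .
\end{equation}
Then $[z]\le C$ by \eqref{Z}, and $B\le C/\eps$. Elliptic estimates bound $\varphi$ in $H^2$ away from $\Gamma$.

Conjugation by $J^{1/2}$ turns $\Delta$ into $\partial_r^2+\dv_y(A\nabla_y)$ plus a bounded potential, where $A(y,r)$ is the inverse metric of the level sets. It turns the Neumann condition on $\Gamma^b$ into a Robin condition with bounded coefficient. We extend $A$ beyond the collar, keeping it smooth and uniformly elliptic. Since $\int|P_\eps-\eps^{-2}q_0(y,r/\eps)|\,dr\le C$, every test function $\psi$ satisfies
\begin{equation}\label{weak}
\int_\Gamma\mathfrak q(z,\psi)\,dy+\iint A(\nabla_yz,\nabla_y\psi)=O\big(\|\psi\|_2+[\psi]\big).
\end{equation}

\emph{Step 1: energy bounds.} The choice $\psi=z$ gives
\begin{equation}\label{energy}
\int_\Gamma\mathfrak q(z^\perp)\,dy+\iint A(\nabla_yz,\nabla_yz)=B+O(1).
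\end{equation}
As $\mathfrak q(z^\perp)\ge0$ by Lemma \ref{A1}, we get $\|\nabla_yz\|_2\le C\eps^{-1/2}$. By \eqref{Z} the same bound holds for $\nabla b$ and $\nabla_yz^\perp$.

Let $A_0=A(y,0)$. Differentiating the orthogonality relation gives $\int Z\nabla_yz^\perp dr=-\int z^\perp\nabla_yZ\,dr$. Therefore
\begin{equation}\label{cross}
\begin{split}
\iint A(\nabla_y(bZ),\nabla_yz^\perp)={}&\iint b\,A(\nabla_yZ,\nabla_yz^\perp)+\iint Z\,(A-A_0)(\nabla b,\nabla_yz^\perp)\\
&-\iint z^\perp A_0(\nabla b,\nabla_yZ).
\end{split}
\end{equation}
By \eqref{Z} the three terms are at most $C\|b\|_2\|\nabla_yz^\perp\|_2$, $C\eps\|\nabla b\|_2\|\nabla_yz^\perp\|_2$ and $C\eps^{1/2}[z^\perp]\|\nabla b\|_2$. All three are bounded. The choice $\psi=z^\perp$ in \eqref{weak} now gives
\begin{equation}\label{qperp}
\int_\Gamma\mathfrak q(z^\perp)\,dy\le C .
\end{equation}

\emph{Step 2: $\varphi\to0$ in $L^2(\Omega)$.} Since $[z]\le C$, we have $\int_{|r|<a}\varphi^2\le Ca$ for $a\le r_0$. Together with the bounds away from $\Gamma$, this makes the sequence precompact in $L^2(\Omega)$. Let $\varphi_*$ be a limit point. With $F$ and $\Phi_\eps$ as in Lemma \ref{test},
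\[
\int\varphi_*F=\lim\int\varphi\,L_\eps\Phi_\eps=\lim\sigma\int\varphi\,\Phi_\eps=0 .
\]
Hence $\varphi_*=0$.

\emph{Step 3: conclusion.} By Lemma \ref{A1}, \eqref{qperp} and Step 2, $[z^\perp]^2\le C\|z^\perp\|_2\to0$. Then \eqref{norm} gives $\eps^{-1}\|b\|_2^2\to1$, so $B\ge c/\eps$. This proves (i).

For $W$ as in (ii), $\iint|W|(z^\perp)^2\le C\eps^{-1}[z^\perp]^2=o(B)$ and $\iint|W|b^2Z^2\le CB$. Thus (ii) follows from the Cauchy--Schwarz inequality.

The first part of (iii) follows from \eqref{energy} and \eqref{qperp}. For the second, $\int_\Gamma\mathfrak q(z)\,dy=-B+O(1)$, and the potential in $\mathfrak q$ is at most $2\omega^2$. By (ii), $\iint z_r^2\le(1+o(1))B$.
\end{proof}

By Proposition \ref{approx}(iii), $\eps\partial_\eps P_\eps$ equals $\eps\partial_\eps\big(\eps^{-2}q_0(y,r/\eps)\big)$ up to an error $O(\eps^{-1}e^{-c|r|/\eps})$. Differentiating the eigenvalue $-\omega^2$ of $\mathfrak q$ gives
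\[
-\int\eps\partial_\eps\big(\eps^{-2}q_0(y,r/\eps)\big)Z^2\,dr=2\omega^2 .
\]
Hence Proposition \ref{shape} provides $\sigma_*>0$ such that, for small $\eps$, every eigenfunction with $|\sigma|<\sigma_*$ satisfies
\begin{equation}\label{De}
D_\eps:=-\int_\Omega\eps\,\partial_\eps P_\eps\,\varphi^2\ge\|\varphi\|_2^2 .
\end{equation}
Moreover $D_\eps=(2+o(1))B$ as $(\eps,\sigma)\to(0,0)$.

\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{fix}
Let $M\ge1$ and $m=2M+2N+6$. If $\eps$ is small and $L_\eps$ has no eigenvalue in $[-\eps^M,\eps^M]$, then \eqref{main} has a solution satisfying \eqref{close} with $C_\Gamma=C_0+1$.
\end{lemma}

\begin{proof}
Since $|P_\eps|\le C\eps^{-2}$, local estimates on balls of radius $\eps$ give
\[
\|\varphi\|_\infty\le C\eps^{-N/2}\|\varphi\|_2+C\eps^2\|L_\eps\varphi\|_\infty .
\]
Hence $L_\eps^{-1}$ has norm at most $\eps^{-M-N}$ on $L^\infty(\Omega)$. The function $u_\eps+\varphi$ solves \eqref{main} if
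\[
\varphi=L_\eps^{-1}\big(-R_\eps+f_\eps(u_\eps+\varphi)-f_\eps(u_\eps)-P_\eps\varphi\big).
\]
On the ball $\|\varphi\|_\infty\le\eps^{M+N+4}$ we have $c\le u_\eps+\varphi\le1+C\eps$, and so $|f_\eps''|\le C\eps^{-3}$ on the relevant range. The right side is therefore Lipschitz on this ball with constant $C\eps$. Its norm at $\varphi=0$ is at most $\eps^{M+N+6}$. The contraction principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $M>N$, take $m$ as in Lemma \ref{fix}, and let $\sigma_j(\eps)$ be the eigenvalues of $L_\eps$ in increasing order. Consider the interval $2^{-n-1}\le\eps\le2^{-n}$, with $n$ large. Since $P_\eps\le C\eps^{-2}$, Weyl's law shows that $\sigma_j>1$ on this interval unless $j\le C2^{nN}$. By \eqref{De} and Lemma \ref{A2}, each set $\{|\sigma_j|\le2^{-nM}\}$ has measure at most $C2^{-nM}$.

Let $\mathcal E$ be the set of $\eps$ for which \eqref{main} has no solution satisfying \eqref{close}. It does not depend on $M$. Summing over $j$ and $n$ and using Lemma \ref{fix}, we get $|\mathcal E\cap(0,T)|=O(T^{M-N})$ as $T\to0$. As $M$ is arbitrary, $S=\{1/\eps:\eps\in\mathcal E\}$ is thin.

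Finally, if $\psi$ is smooth and $\partial_\nu\psi=0$, then
\[
\int f_\eps(u)\psi=\int u\,(\beta\psi-\Delta\psi)\to\int u_0\,(\beta\psi-\Delta\psi)=\int_{\Gamma^i}2h\psi+\int_{\Gamma^b}h\psi .
\]
Such functions are dense in $C(\overline\Omega)$, and $f_\eps(u)$ is positive with bounded mass. The weak convergence follows.
\end{proof}

\section{Balanced interfaces in mean convex domains}\label{S4}

Let $\Sigma$ be as in Theorem \ref{T2}, and let $H>0$ be the sum of its principal curvatures. We put
\[
\delta=\beta^{-1/2},\qquad\ell=\log(1/\delta),\qquad t=d/\delta,
\]
where $d$ is the distance to $\Sigma$. In this section $y\in\Sigma$, and $J$, $A$ refer to the coordinates $(y,d)$. A dot denotes $\delta\partial_\delta$. On each interface we now let $r$ increase with $d$. When $\gamma_0=0$, reversing $r$ only changes the sign of $\gamma_1$ in \eqref{trans}.

Theorem \ref{T2} follows from Theorem \ref{T1} and the next result.

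\begin{proposition}\label{walls}
Let $k\ge1$. There are a constant $C$ and an open set $G\subset(0,1/2)$, with $|(0,T)\setminus G|=O(T^m)$ as $T\to0$ for every $m$, such that the following holds. Near each point of $G$ there is a smooth family $\Gamma_k(\delta)\subset\Omega$ of balanced nondegenerate interfaces, made of $k$ disjoint graphs $t=t_i(y)$, with
\begin{gather}
\|t_i-(i-\tfrac12)\ell\|_{C^2(\Sigma)}+\|\dot t_i\|_{C^1(\Sigma)}\le C,\label{est1}\\
\|\delta h-1\|_{C^1(\Sigma)}+\|\delta\partial_\delta(\delta h)\|_{C^0(\Sigma)}\le C\delta .\label{est2}
\end{gather}
Estimate \eqref{est2} also holds for the interface $\Sigma$ and all small $\delta$.
\end{proposition}

\subsection{Approximate interfaces}
Let $\mathcal R$ be the ring of formal power series in $\delta$ whose coefficients are polynomials in $\ell$ over $C^\infty(\Sigma)$. We write $\mathcal O(\delta^j)$ for an element of $\delta^j\mathcal R$. Define $E_i$ and $\mu_i^0$ by
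\[
E_i=\tfrac12(k-i)H\quad(0\le i\le k),\qquad e^{-2\mu^0_1}=E_0,\qquad e^{\mu^0_i-\mu^0_{i+1}}=E_i\quad(1\le i<k).
\]
This is where the hypothesis $H>0$ enters.

\begin{lemma}\label{formal2}
For every $K$ there are finite sums
\[
\tilde t_i=(i-\tfrac12)\ell+\mu_i^0+\mathcal O(\delta),\qquad\tilde s_i=1-\delta(E_{i-1}+E_i)+\mathcal O(\delta^2),\qquad1\le i\le k,
\]
with the following property. The potential $u$ of the union $\widetilde\Gamma$ of the graphs $t=\tilde t_i(y)$ satisfies $\partial_tu^\pm=\mp\tilde s_i+O(\delta^K)$ on the $i$-th graph, in $C^3(\Sigma)$.
\end{lemma}

\begin{proof}
The equation $\Delta u=\beta u$ reads
\[
u_{tt}+\delta(\Delta d)u_t+\delta^2\Delta_du=u,\qquad \Delta d=-H+O(\delta t).
\]
The operators $\partial_t^2\pm2\partial_t$ map the polynomials vanishing at $0$ bijectively onto all polynomials. Hence, for each $a\in\mathcal R$, there are unique formal solutions $e^{\pm t}Y^\pm[a]$, where $Y^\pm[a]$ is a series in $\delta$ with coefficients polynomial in $(t,\ell)$ and $Y^\pm[a]=a$ at $t=0$. Up to terms of order $\delta^2$, one finds $Y^\pm[a]=a(1+\delta Ht/2)$.

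Let $t_i=(i-\frac12)\ell+\mu_i$, where $\mu_i\in\mathcal R$ has leading coefficient independent of $\ell$. The graphs $t=t_i$ divide the half-line into cells numbered $0,\dots,k$. In cell $i$ we take
\[
u=e^{(i-\frac12)\ell-t}\,Y^-[a_i]+e^{t-(i+\frac12)\ell}\,Y^+[b_i],\qquad b_k=0 .
\]
We require $u=1$ on the graphs and $u_t=0$ at $t=0$. Recall that $e^{-\ell}=\delta$. Modulo $\delta$, the conditions read $a_i=e^{\mu_i}$ for $i\ge1$, $b_i=e^{-\mu_{i+1}}$ for $i<k$, and $a_0=b_0$. So they determine $a_i,b_i\in\mathcal R$ order by order.

Put $X_0=e^{-2\mu_1}$, $X_i=e^{\mu_i-\mu_{i+1}}$ for $1\le i<k$, and $X_k=0$. On the $i$-th graph we get
\[
u_t^+=-1+\tfrac12\delta H+2\delta X_i+\mathcal O(\delta^2),\qquad u_t^-=1+\tfrac12\delta H-2\delta X_{i-1}+\mathcal O(\delta^2).
\]
Since $u$ is constant on the graph, the balance condition is $u_t^++u_t^-=0$. It becomes
\[
H+2X_i-2X_{i-1}=\mathcal O(\delta),\qquad 1\le i\le k,
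\]
where the coefficient of $\delta^j$ on the right involves only coefficients of $\mu$ of order less than $j$. At order zero the solution is $\mu=\mu^0$, that is $X_i=E_i$. The left side depends pointwise on $\mu$, with invertible differential. Hence all further coefficients can be found successively. As $H/2=E_{i-1}-E_i$, the common slope is $1-\delta(E_{i-1}+E_i)+\mathcal O(\delta^2)$.

Truncate all series at a high order, and cut off $u$ at a fixed distance from $\Sigma$. The resulting function satisfies the problem defining the potential of $\widetilde\Gamma$, up to errors bounded by an arbitrarily high power of $\delta$ in any fixed $C^m$ norm. In the variable $x/\delta$ the graphs have uniformly bounded geometry and lie at distance at least $1$ from each other and from $\Sigma$. The maximum principle and Schauder estimates give the conclusion.
\end{proof}

\subsection{Non-degeneracy}
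Let $\widetilde\Q$ be the form \eqref{Q} for $\widetilde\Gamma$, with $h$ replaced by
\[
\tilde h=\delta^{-1}\tilde s_i\big(1+\delta^2A(\nabla\tilde t_i,\nabla\tilde t_i)\big)^{1/2}.
\]
Let $\sigma_j(\delta)$ be the eigenvalues of $\delta^2\widetilde\Q$ with respect to the $L^2(\Omega)$ product.

\begin{lemma}\label{mono}
For small $\delta$ the functions $\sigma_j$ are locally Lipschitz, and $\sigma_j'\ge c>0$ almost everywhere on $\{|\sigma_j|\le\delta^2\}$.
\end{lemma}

\begin{proof}
Let $\theta$ be a normalized eigenfunction with eigenvalue $|\sigma|\le\delta^2$. Beyond the last graph we have $\delta^2\Delta\theta=(1-\sigma)\theta$. Hence $\theta$ and $\nabla\theta$ are exponentially small in $1/\delta$ at any fixed distance from $\Sigma$. We may thus cut off $\theta$ at such a distance, and we omit the resulting errors.

The function $z=(\delta J)^{1/2}\theta$ on $\Sigma\times(0,\infty)$ has $\|z\|_2=1$, and it is an eigenfunction of the form
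\begin{equation}\label{form}
\int_\Sigma\mathfrak a(z)\,dy+\delta^2\iint\big(A(\nabla_yz,\nabla_yz)+c_1z^2\big)dy\,dt+\delta\int_\Sigma c_0\,z(y,0)^2dy .
\end{equation}
Here $c_0(y)$ is smooth, $A$ and $c_1$ are fixed smooth bounded functions of $(y,\delta t)$, and
\[
\mathfrak a(z)=\int_0^\infty(z_t^2+z^2)\,dt-\sum_i\frac2{\tilde s_i}\,z(\tilde t_i)^2 .
\]

\emph{Step 1: the one-dimensional form.} Let $Z_i(y,t)$ be the continuous function that solves $\partial_t^2Z_i=Z_i$ in each cell, has zero slope at $t=0$, decays at infinity, and equals $1$ at $\tilde t_i$ and $0$ at the other $\tilde t_j$. Then
\[
|Z_i|+|\partial_tZ_i|+|\nabla_yZ_i|\le Ce^{-|t-\tilde t_i|}.
\]
For $\xi\in\R^k$ and any $\psi$, integration by parts gives $\mathfrak a(\xi\cdot Z,\psi)=\mathsf M(\xi,\psi(\tilde t))$, where $\psi(\tilde t)=(\psi(\tilde t_i))_i$ and $\mathsf M$ is a symmetric matrix. Writing $l_i=\tilde t_{i+1}-\tilde t_i$, we have
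\[
\mathsf M(\xi,\xi)=\xi_1^2\tanh\tilde t_1+\xi_k^2+\sum_{i<k}\Big((\xi_i^2+\xi_{i+1}^2)\coth l_i-\frac{2\xi_i\xi_{i+1}}{\sinh l_i}\Big)-\sum_i\frac{2\xi_i^2}{\tilde s_i}.
\]
Now $e^{-2\tilde t_1}=\delta E_0+o(\delta)$ and $e^{-l_i}=\delta E_i+o(\delta)$. Therefore
\[
\mathsf M(\xi,\xi)=-\delta\,T(\xi)+o(\delta)|\xi|^2,\qquad T(\xi)=4E_0\xi_1^2+2\sum_{i<k}E_i(\xi_i+\xi_{i+1})^2 .
\]
The form $T$ is positive definite.

Suppose that $\psi$ is orthogonal in $L^2(dt)$ to all the $Z_i$, and let $\psi^\circ=\psi-\psi(\tilde t)\cdot Z$. Then $|\psi(\tilde t)|\le C\|\psi^\circ\|_{L^2}$ and $\mathfrak a(\psi)=\mathsf M(\psi(\tilde t),\psi(\tilde t))+\|\psi^\circ\|_{H^1}^2$. Hence $\mathfrak a(\psi)\ge c\|\psi\|_{H^1}^2$.

\emph{Step 2: shape of $z$.} Write $z=\xi(y)\cdot Z+z^\perp$, with $z^\perp$ orthogonal to the $Z_i$ for each $y$. Let $\|\cdot\|_*$ be the norm of $L^2(\Sigma;H^1(dt))$. Note that $z(y,0)^2\le C\delta|\xi|^2+C\|z^\perp\|_{H^1(dt)}^2$. Testing the eigenvalue equation with $z$ gives
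\[
\|z^\perp\|_*^2+\delta^2\|\nabla_yz\|_2^2\le C\delta .
\]
So $\nabla\xi$ and $\nabla_yz^\perp$ are $O(\delta^{-1/2})$ in $L^2$, and $\|\xi\|_2\ge c$. The identity \eqref{cross}, applied to each $Z_i$, bounds $\iint A(\nabla_y(\xi\cdot Z),\nabla_yz^\perp)$ by
\[
C\|\nabla_yz^\perp\|_2+C\delta\ell\,\|\nabla\xi\|_2\|\nabla_yz^\perp\|_2+C\|z^\perp\|_2\|\nabla\xi\|_2\le C\delta^{-1/2}.
\]
Testing with $z^\perp$ then improves the estimate to
\begin{equation}\label{zperp}
\|z^\perp\|_*^2+\delta^2\|\nabla_yz^\perp\|_2^2\le C\delta^{3/2}.
\end{equation}
Testing with $z$ once more, we obtain
\begin{equation}\label{bal}
\delta^2\iint A(\nabla_yz,\nabla_yz)=\delta\int_\Sigma T(\xi)+o(\delta).
\end{equation}

\emph{Step 3: the derivative.} As $\delta$ varies, we transport $z$ by diffeomorphisms in the variable $t$ that carry the graphs along. We extend them arbitrarily to the region where $\theta$ is negligible. The forms then depend smoothly on $\delta$ on a fixed space, and Lemma \ref{A2} applies.

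Let $\gamma(y,t)$ be the velocity of the diffeomorphisms with respect to $\log\delta$. It equals $\delta\partial_\delta\tilde t_i=-(i-\frac12)+o(1)$ on the $i$-th graph. We choose it to vanish at $t=0$, to have bounded first derivatives, and to vary in $t$ only on the intervals $I_i=[i\ell+1,i\ell+2]$, $0\le i<k$. Differentiation of \eqref{form} gives, for a suitable eigenfunction,
\[
\dot\sigma=\iint\gamma_t(z^2-z_t^2)+\sum_i\int_\Sigma\frac{2\,\delta\partial_\delta\tilde s_i}{\tilde s_i^2}\,z(\tilde t_i)^2+2\delta^2\iint A(\nabla_yz,\nabla_yz)+\mathrm{Err},
\]
where
\[
|\mathrm{Err}|\le C\delta^2\iint\Big(\big(|\gamma_t|+\delta(1+t)\big)|\nabla_yz|^2+|z_t||\nabla_yz|\Big)+C\delta\int_\Sigma z(y,0)^2+C\delta^2 .
\]
On the intervals $I_i$, the $Z_j$ and their first derivatives are $O(\delta^{1/2})$. Also $\delta t\le C$ on the support of $z$. By \eqref{zperp} it follows that $\mathrm{Err}=o(\delta)$, and that in the first two terms of $\dot\sigma$ we may replace $z$ by $w=\xi\cdot Z$, with an error $o(\delta)$.

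In each cell, $w^2-w_t^2$ does not depend on $t$. Up to $o(\delta)|\xi|^2$, it equals $4\delta E_0\xi_1^2$ in cell $0$, and $4\delta E_i\xi_i\xi_{i+1}$ in cell $i$ for $1\le i<k$. Up to $o(1)$, the integral of $\gamma_t$ is $-\frac12$ over $I_0$ and $-1$ over the other intervals. Finally $\delta\partial_\delta\tilde s_i=-\delta(E_{i-1}+E_i)+o(\delta)$. Thus the first two terms add up to $-\delta\int T(\xi)+o(\delta)$. With \eqref{bal},
\[
\delta\sigma'=\dot\sigma=\delta\int_\Sigma T(\xi)+o(\delta)\ge c\,\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{walls}}
Fix $M>N+2$ and take $K$ large compared with $M$. Below, $n$ denotes exponents that do not depend on $K$ or $M$.

\emph{Step 1: the spectral gap.} The trace inequality at scale $\delta$ gives
\[
\delta^2\widetilde\Q(\theta,\theta)\ge\tfrac12\delta^2\|\nabla\theta\|_2^2-C\|\theta\|_2^2 .
\]
By Weyl's law, at most $C\delta^{-N}$ eigenvalues lie below $1$. Apply Lemmas \ref{mono} and \ref{A2} on dyadic intervals, as in the proof of Theorem \ref{T1}. We find that
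\begin{equation}\label{gap}
|\sigma_j(\delta)|>\delta^M\quad\text{for all }j
\end{equation}
holds for all $\delta\in(0,T)$ outside a set of measure $O(T^{M-N})$.

\emph{Step 2: the nonlinear map.} Fix $\alpha\in(0,1)$. For $\zeta$ in the unit ball of $C^{2,\alpha}(\Sigma)^k$, let $u$ be the potential of the graphs $t=\tilde t_i+\zeta_i$. Set
\[
\F(\zeta,\delta)=\partial_ru^++\partial_ru^-\in C^{1,\alpha}(\Sigma)^k .
\]
The graphs are balanced exactly when $\F=0$. Pull the problem back by a diffeomorphism that moves only $t$ and is affine in $\zeta$. Schauder estimates in the variable $x/\delta$ then show that $\partial_ru^\pm$ depend smoothly on $(\zeta,\delta)$, with derivatives of order at most two bounded by $C\delta^{-n}$.

By Lemma \ref{formal2}, at $\zeta=0$ the functions $\partial_ru^\pm\pm\tilde h$ are $O(\delta^{K-1})$ for all small $\delta$. Interpolating with the bound on second derivatives, we see that their $\delta$-derivatives are $O(\delta^{K/2-n})$. In particular both bounds hold for $\F(0,\delta)$.

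A variation of $\zeta$ moves the graphs with a normal velocity $V$. The variation $\psi$ of the potential solves $\Delta\psi=\beta\psi$ off the graphs, with $\partial_\nu\psi=0$ on $\partial\Omega$ and $\psi^\pm=-V\partial_ru^\pm$. On the graphs, $\partial_r^2u^\pm=\beta-(\Delta r)\partial_ru^\pm$. Hence the variation of $\F$ is
\begin{equation}\label{dF}
\partial_r\psi^++\partial_r\psi^-+2\beta V,
\end{equation}
plus terms having $\F$ or its tangential gradient as a factor.

It follows that $\F_\zeta(0,\delta)$ differs by an operator of norm $O(\delta^{K-n})$ from \eqref{dF} computed with $\psi^\pm=\pm\tilde hV$. The latter operator is the map $V\mapsto\gamma_1$ defined by \eqref{trans}, with $\gamma_0=0$ and $h=\tilde h$. Its inversion amounts to solving an equation for $\widetilde\Q$, as in Lemma \ref{lin}. If \eqref{gap} holds, the $L^2$ estimate and Schauder estimates give
\[
\|\F_\zeta(0,\delta)^{-1}\|\le C\delta^{-M-n}.
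\]

\emph{Step 3: solution.} For $K$ large, the contraction principle gives a zero $\zeta(\delta)$ of $\F$ of size $O(\delta^{K/2})$. At this zero $\F_\zeta$ is invertible, with the same bound. Thus $\zeta$ is locally $C^1$ in $\delta$, and
\[
\partial_\delta\zeta=-\F_\zeta^{-1}\F_\delta=O(\delta^{K/4}).
\]
Estimates \eqref{est1} and \eqref{est2} now follow from the expansions of $\tilde t_i$ and $\tilde s_i$. Their constant is determined by the leading terms, so it is independent of $M$ and $K$ once $\delta$ is small enough.

The interface $\Gamma_k$ so obtained is smooth. Indeed, by the balance condition, $w=\varsigma(1-u)$ is $C^1$ and solves $-\Delta w+\beta w=\beta\varsigma$. Near $\Gamma_k$, each derivative $\partial_jw$ is therefore a smooth function plus a single layer potential, whose density is a multiple of a component of the normal. If $\Gamma_k$ is $C^{m,\alpha}$, then $\partial_jw$ is $C^{m,\alpha}$ up to $\Gamma_k$ from each side. So $\Gamma_k=\{w=0\}$ is $C^{m+1,\alpha}$.

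At a zero of $\F$, formula \eqref{dF} is exact. If $\theta$ lies in the kernel of $\Q$, then $V=\varsigma^+\theta/h$ gives an element of the kernel of $\F_\zeta$. Hence $\theta=0$ on $\Gamma_k$, and then $\theta=0$ in $\Omega$. So $\Gamma_k$ is nondegenerate. The implicit function theorem in each space $C^{m,\alpha}$ gives smooth dependence on $\delta$.

We let $G$ be the union over $M$ of the open sets of $\delta$ that satisfy \eqref{gap} and are small enough, depending on $M$, for the above arguments.

For the interface $\Sigma$, use the single formal solution $e^{-t}Y^-[1]$. It gives $\delta h=1-\delta H/2+\mathcal O(\delta^2)$ up to an error $O(\delta^K)$, and the interpolation in Step 2 allows us to differentiate this expansion in $\delta$. This proves \eqref{est2} for $\Sigma$.\qed

\section{Existence for every small $\lambda$}\label{S5}

Assume now that the principal curvatures of $\Sigma$ are positive. Fix $M=2N+1$, and take $m$ as in Lemma \ref{fix}. For $\delta$ near a point of $G$, let $L^0_{\eps,\delta}$ and $L^1_{\eps,\delta}$ be the operators of Section \ref{S3} associated with $\Sigma$ and $\Gamma_k(\delta)$. For an eigenfunction $\varphi$ of either operator, we define $D_\eps$ by \eqref{De} and set
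\[
D_\delta=\int_\Omega(\dot\beta-\dot P_\eps)\,\varphi^2 .
\]

\begin{lemma}\label{speeds}
Every sufficiently small $\delta_0\in G$ has a compact neighbourhood $I$ for which there are numbers $a_0<a_1$ with the following property. If $\delta\in I$, and $\eps$ and the eigenvalue $\sigma$ are small, then
\[
D_\delta\le a_0D_\eps\quad\text{for }L^0_{\eps,\delta},\qquad D_\delta\ge a_1D_\eps\quad\text{for }L^1_{\eps,\delta}.
\]
\end{lemma}

\begin{proof}
Let $V$ be the normal velocity of the interface with respect to $\log\delta$, extended to the collar as a function of $y$. On the interface, let the dot denote differentiation along normal trajectories. For a fixed point $x$ of the collar we have $\dot r=-V$, while the foot point $y$ departs from the normal trajectory at speed $O(|r|)$. By Proposition \ref{approx}(iii),
\[
\dot P_\eps=-V\partial_rP_\eps+\eps^{-2}\dot q_0(y,r/\eps)+O(\eps^{-1}e^{-c|r|/\eps}).
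\]
Differentiating the eigenvalue $-\omega^2$ of $\mathfrak q$ gives $\int\eps^{-2}\dot q_0Z^2dr=2\omega^2\dot h/h$. So Proposition \ref{shape} yields
\begin{equation}\label{Dd}
D_\delta=\int_\Omega V\partial_rP_\eps\,\varphi^2-2\int_\Gamma\frac{\dot h}h\,\omega^2b^2+o(B).
\end{equation}
Here and below $o(B)$ refers to $(\eps,\sigma)\to(0,0)$, uniformly for $\delta\in I$. The constants $c$ and $C$ in the rest of the proof do not depend on $\delta_0$.

By \eqref{est1} and \eqref{est2}, $-\dot h/h=1+O(\delta)$ for both interfaces. For $\Sigma$ we have $V=0$, and therefore
\begin{equation}\label{D0}
D_\delta\le(2+C\delta+o(1))B .
\end{equation}

For $\Gamma_k$, estimate \eqref{est1} gives
\[
V\ge\tfrac12\delta\ell-C\delta,\qquad|\nabla V|\le C\delta,
\]
and shows that each component of $\Gamma_k$ is $C^2$-close to $\Sigma$. Taking the collar thin enough, we have $\nabla^2r\le-c$ on vectors tangent to the level sets of $r$.

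Let $Y=\chi^2V\nabla r$. Multiply the eigenvalue equation by $Y\cdot\nabla\varphi+\frac12(\dv Y)\varphi$ and integrate by parts. This gives
\[
\int(Y\cdot\nabla P_\eps)\varphi^2=-2\int DY(\nabla\varphi,\nabla\varphi)+\frac12\int(\Delta\dv Y)\varphi^2 .
\]
The last integral, and the terms containing $\chi'$, are bounded by a constant depending on $I$ times $\|\varphi\|_2^2$. They are thus $o(B)$. By Proposition \ref{shape}(iii),
\begin{align*}
\int V\partial_rP_\eps\,\varphi^2&=-2\int\chi^2\Big(V\,\nabla^2r(\nabla_T\varphi,\nabla_T\varphi)+\varphi_r\,\nabla V\cdot\nabla_T\varphi\Big)+o(B)\\
&\ge(c\,\delta\ell-C\delta-o(1))B .
\end{align*}
Inserting this in \eqref{Dd}, we obtain for $\Gamma_k$
\begin{equation}\label{D1}
D_\delta\ge(2+c\,\delta\ell-C\delta-o(1))B .
\end{equation}
In both cases $D_\eps=(2+o(1))B$. Since $\ell\to\infty$ as $\delta\to0$, the lemma follows from \eqref{D0} and \eqref{D1}.
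\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $I$ be as in Lemma \ref{speeds}, and put $a=(a_0+a_1)/2$. Let $\sigma^0_j$ and $\sigma^1_l$ be the eigenvalues of the two operators. For large $n$, let $\mathcal Z_{n,j,l}$ be the set of $\delta\in I$ such that
\begin{equation}\label{double}
|\sigma_j^0(\eps,\delta)|\le2^{-nM}\quad\text{and}\quad|\sigma_l^1(\eps,\delta)|\le2^{-nM}
\end{equation}
for some $\eps\in[2^{-n-1},2^{-n}]$. By Weyl's law this set is empty unless $j,l\le C2^{nN}$.

We claim that $\mathcal Z_{n,j,l}$ has diameter at most $C2^{-nM}$. Take two points satisfying \eqref{double}, and join them by a segment in the coordinates $(\log\eps,\log\delta)$. Let $(x_1,x_2)$ be their difference, with $x_2>0$, and parametrize the segment by $[0,1]$. By Lemma \ref{A2}, the derivative of an eigenvalue along the segment is almost everywhere of the form $x_1D_\eps+x_2D_\delta$, for a normalized eigenfunction.

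Suppose first that $x_1+ax_2\ge0$. Wherever $\sigma_l^1$ is small, Lemma \ref{speeds} and \eqref{De} bound its derivative from below by
\[
(x_1+a_1x_2)D_\eps\ge(a_1-a)x_2 .
\]
If instead $x_1+ax_2<0$, then wherever $\sigma_j^0$ is small its derivative is at most $-(a-a_0)x_2$. In either case Lemma \ref{A2} gives $(a_1-a_0)x_2\le4\cdot2^{-nM}$. This proves the claim.

Consequently
\[
\sum_n\Big|\bigcup_{j,l}\mathcal Z_{n,j,l}\Big|\le C\sum_n2^{n(2N-M)}<\infty .
\]
By the Borel--Cantelli lemma, almost every $\delta\in I$ belongs to these unions for only finitely many $n$. For such $\delta$ and every small $\eps$, at least one of the two operators has no eigenvalue in $[-\eps^M,\eps^M]$. Lemma \ref{fix} then provides a solution satisfying \eqref{close} with $\Gamma=\Sigma$ or with $\Gamma=\Gamma_k$. It is nonconstant, because $u_\Gamma$ is.

Countably many intervals $I$ cover the part of $G$ near $0$. Hence it suffices to enlarge $S_k$ by a bounded set and a null set, and it remains thin.
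\end{proof}

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{A1}
Let $\mathfrak q$ and $Z$ be as in Section \ref{S3}, on the line or on the half-line. If $z\in H^1$ is orthogonal to $Z$, then $\mathfrak q(z)\ge0$ and
\[
\|z\|_\infty^2\le4\,\|z\|_2\,\mathfrak q(z)^{1/2}.
\]
\end{lemma}

\begin{proof}
By even reflection it suffices to prove the inequality on $\R$ with constant $2$. By translation and scaling we may take $\omega=1$ and $\tau_0=0$. We use the classical Darboux factorization: the operator $D=\partial_r+\tanh r$ satisfies
\[
D^*D=-\partial_r^2+1-2\sech^2r,\qquad DD^*=1-\partial_r^2,\qquad\ker D=\R Z .
\]
Let $\psi=(1-\partial_r^2)^{-1}Dz$. Then $z-D^*\psi$ lies in $\ker D$ and is orthogonal to $Z$, so $z=D^*\psi$. It follows that
\[
\|z\|_2^2=\|\psi\|_2^2+\|\psi'\|_2^2,\qquad\mathfrak q(z)=\|Dz\|_2^2-\|z\|_2^2=\|\psi'\|_2^2+\|\psi''\|_2^2 .
\]
Finally,
\[
z^2\le2(\psi^2+\psi'^2)\le2\big(\|\psi\|_2\|\psi'\|_2+\|\psi'\|_2\|\psi''\|_2\big)\le2\|z\|_2\,\mathfrak q(z)^{1/2}.\qedhere
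\]
\end{proof}

The next lemma is a standard form of the perturbation argument used in \cite{MM}.

\begin{lemma}\label{A2}
Let $\mathfrak b_\tau$ and $\mathfrak m_\tau$ be $C^1$ families of bounded symmetric forms on $H^1(\Omega)$ and $L^2(\Omega)$, respectively, with $\tau$ in an interval. Assume that $\mathfrak m_\tau$ and $\mathfrak b_\tau+C\mathfrak m_\tau$ are coercive. Let $\sigma(\tau)$ be the $j$-th eigenvalue of $\mathfrak b_\tau$ with respect to $\mathfrak m_\tau$.
\begin{itemize}
\item[(i)] The function $\sigma$ is locally Lipschitz. At each point of differentiability, $\sigma'=\mathfrak b_\tau'(\varphi)-\sigma\,\mathfrak m_\tau'(\varphi)$ for some eigenfunction with $\mathfrak m_\tau(\varphi)=1$.
\item[(ii)] If $\sigma'\ge a>0$ almost everywhere on $\{|\sigma|<\sigma_*\}$ and $\eta<\sigma_*$, then $\{|\sigma|\le\eta\}$ is empty or an interval of length at most $2\eta/a$. The same holds if $\sigma'\le-a$ there.
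\end{itemize}
\end{lemma}

\begin{proof}
The Lipschitz property follows from the min-max formula. Let $\tau_n\to\tau$, and let $\varphi_n$ be normalized eigenfunctions for $\sigma(\tau_n)$. A subsequence converges weakly in $H^1$ to a normalized eigenfunction $\varphi$ for $\sigma(\tau)$. Test the equation of $\varphi_n$ with $\varphi$ and that of $\varphi$ with $\varphi_n$. Subtract, divide by $\tau_n-\tau$ and pass to the limit. This gives (i).

For (ii), the truncation of $\sigma$ at the levels $\pm\sigma_*$ is locally Lipschitz, and its derivative has constant sign. It is therefore monotone, with slope at least $a$ in absolute value between these levels.
\end{proof}

\end{document}
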